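# Adjoint divisors without Zariski decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension at least four we construct a log smooth plt pair $(X,B)$ with $K_X+B$ big, and a nef and big real divisor $M$, such that for no $t>0$ does $K_X+B+tM$ have a Zariski decomposition on any birational model. We also give a smooth rational threefold on which the pseudo-effective adjoint classes in a plane family are bounded by a parabola.

## Introduction

Let $(X,B)$ be a complex projective log canonical pair and $M$ a nef $\mathbf R$-divisor on $X$. Divisors of the form $K_X+B+M$ were studied by Birkar and Hu [BH14] in connection with Zariski decompositions, and they led to the generalised pairs of [BZ16]. The existence problem asks whether such a divisor, if pseudo-effective, acquires a Zariski decomposition on some birational model of $X$. We show that the answer is negative, even for big divisors.

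**Main Theorem.** *For every $n\ge4$ there are a smooth projective rational variety $X$ of dimension $n$, smooth prime divisors $\Sigma$ and $R$ on $X$ meeting transversally, and a nef and big $\mathbf R$-divisor $M$, such that for $B=\Sigma+\frac12R$ the following holds.*

1. *$K_X+B$ is big.*
2. *For every real $t>0$, the big divisor $K_X+B+tM$ has no Zariski decomposition on any birational model of $X$.*

The divisor $R$ is nef, so it can be moved into the nef part. Hence there are also examples whose boundary is the single smooth divisor $\Sigma$.

Let us compare this with what is known. Nakayama [Na04, Ch. IV] found a big divisor without birational Zariski decomposition. Lesieutre [Le14] found a pseudo-effective real divisor without even a weak one. For adjoint divisors the published results point the other way.

- If $(X,B)$ is klt and either $M$ or $K_X+B+M$ is big, the decomposition exists by [BCHM10].
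- If $(X,B)$ is log canonical and $B$ and $M$ are rational, it follows from the existence of minimal models in [OA26].

So in our example one can neither lower the coefficient of $\Sigma$ nor make the nef part rational. Irrational nef parts are unavoidable in Kähler geometry. Hacon and Xie [HX26] establish the minimal model program for generalised klt Kähler pairs under a bigness hypothesis, and they expect their results to extend to generalised log canonical pairs. The Main Theorem shows that such an extension cannot produce minimal models, or even Zariski decompositions.

We now explain the proof. Let $Y$ be the standard resolution of $(\mathbf C/\mathbf Z[i])^3/\mu_4$. We exhibit a pseudo-effective adjoint class $D_Y$ and a prime divisor $G\subset Y$ such that, for a suitable ample $L$, the asymptotic orders of vanishing along $G$ satisfy
$$\sigma_G(D_Y)=1,\qquad \sigma_G(D_Y+uL)\le 1-c\sqrt u$$
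for some $c>0$ and all small $u>0$. Both facts come from one irrational nef class on an abelian surface. Its degree on suitable elliptic curves is arbitrarily small, but adding $u$ times an ample class gives self-intersection of order $u$.

On $X=\mathbf P(\mathcal O\oplus L)$ the parameter $u$ becomes the order of vanishing along the negative section $\Sigma$. Giving $\Sigma$ coefficient one in the boundary makes the range of $u$ begin exactly at $0$. A Zariski decomposition on $X$ would force a Lipschitz estimate at $u=0$, which the square root forbids.

The use of split projective bundles in such problems is due to Cutkosky [Cu86] and Nakayama [Na04]. Square root behaviour near an irrational boundary ray was exploited by Lesieutre [Le22], for a non-adjoint divisor on a Calabi–Yau threefold.

The threefold $Y$ also shows that the pseudo-effective adjoint classes over a polytope of nef classes need not form a polytope (Theorem 4.1). We do not decide the existence problem for klt pairs without a bigness assumption; see (4.2).

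## A Motivation

The problem is closely tied to minimal models. Put $D=K_X+B+tM$. In each of the usual senses, a log minimal model of $D$ provides

- birational morphisms $f:W\to X$ and $g:W\to X^+$, with $W$ smooth and $X^+$ normal, both projective;
- a nef $\mathbf R$-Cartier divisor $D^+$ on $X^+$ such that $f^*D=g^*D^++N$, with $N$ effective and $g$-exceptional.

This remains true if the model is allowed to extract divisors.

*For the pairs of the Main Theorem no such model exists.*

*Proof.* Let $\Delta\equiv f^*D$ be effective. Then $\Delta-N$ is numerically trivial over $X^+$, and $g_*(\Delta-N)=g_*\Delta\ge0$. The negativity lemma [KM98, 3.39] gives $\Delta\ge N$. So $f^*D=g^*D^++N$ is a Zariski decomposition in the sense of (0.3), contrary to the Main Theorem. ∎

## Preliminaries

**(0.1)** Varieties are complex and projective. Divisors have real coefficients unless they are prime or are members of linear systems. We write $\equiv$ for numerical equivalence. A numerically trivial exceptional divisor is zero by the negativity lemma. Hence, if $f:X'\to X$ is a birational morphism of smooth varieties, the effective divisors in the class $f^*D$ are exactly the pull-backs of the effective divisors in the class $D$.

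**(0.2)** Let $X$ be smooth and $v$ a divisorial valuation of $\mathbf C(X)$. For $D$ big we put
$$\sigma_v(D)=\inf\{v(\Delta)\mid \Delta\ge0,\ \Delta\equiv D\}.$$
For $D$ pseudo-effective and $H$ ample we put $\sigma_v(D)=\lim_{\varepsilon\downarrow0}\sigma_v(D+\varepsilon H)$. This limit is finite and independent of $H$ [Na04, Ch. III, §1]. We write $\sigma_G$ when $v$ is the order along a prime divisor $G\subset X$.

**(0.3)** Let $D$ be big. A *Zariski decomposition* of $D$ on a smooth birational model $f:X'\to X$ is an equation $f^*D=P+N$ such that $P$ is nef, $N\ge0$, and $N\le\Delta$ for every effective $\Delta\equiv f^*D$. For big divisors the definitions of Fujita, of Cutkosky–Kawamata–Moriwaki and of Nakayama all give such a decomposition; see [Na04, Ch. III, §1]. Decompositions on singular models can be pulled back to a resolution.

**0.4 Lemma.** *In the situation of (0.3), $\sigma_v(D)=v(N)$ for every divisorial valuation $v$.*

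**Proof.** The inequality $\sigma_v(D)\ge v(N)$ holds by definition. Write $f^*D\equiv H+\Delta_0$ with $H$ ample and $\Delta_0\ge0$. For $0<\varepsilon<1$ we have
$$f^*D\equiv\big((1-\varepsilon)P+\varepsilon H\big)+(1-\varepsilon)N+\varepsilon\Delta_0 .$$
The first summand is ample, so its class contains an effective divisor on which $v$ vanishes. Hence $\sigma_v(D)\le(1-\varepsilon)v(N)+\varepsilon v(\Delta_0)$. Now let $\varepsilon\to0$. ∎

## 1. The threefold

**(1.1)** Let $E=\mathbf C/\mathbf Z[i]$ and $A=E^3$, with coordinates $z_1,z_2,z_3$. The group $\mu_4=\langle i\rangle$ acts by scalars. On $E$ the element $i$ fixes $0$ and $p=(1+i)/2$. The points of $A$ with non-trivial stabiliser are the $64$ points of $A[2]$. The eight points of $\{0,p\}^3$ have stabiliser $\mu_4$, and the others have stabiliser $\{\pm1\}$.

Let $b:\tilde A\to A$ be the blow-up of $A[2]$. Let $E'$ be the sum of the exceptional divisors over $\{0,p\}^3$, and $E''$ the sum of the remaining ones. On $\tilde A$ every stabiliser is generated by a pseudo-reflection, so the quotient
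$$q:\tilde A\longrightarrow Y=\tilde A/\mu_4$$
is smooth. This is the Ueno–Campana threefold. It is rational by [CT15], a fact we need only for the word "rational" in the statements.

For $a\in E$ let $S_a=\{z_3=a\}\subset A$, with strict transform $\tilde S_a$. For $a\in\{0,p\}$ put $G_a=q(\tilde S_a)$, and write $G=G_0$.

**1.2 Lemma.** *(1) $q^*K_Y\sim -E'+E''$.*

*(2) Let $\Theta$ be a divisor on $\tilde A$ with $\mu_4$-invariant numerical class, and put $\Theta_Y=\frac14q_*\Theta$. Then $q^*\Theta_Y\equiv\Theta$. If $\Theta$ is effective, resp. nef, then so is $\Theta_Y$.*

*(3) For $a\in\{0,p\}$ we have $\operatorname{mult}_{G_a}\Theta_Y=\operatorname{mult}_{\tilde S_a}\Theta$. For every divisor $\Delta$ on $Y$ we have $\operatorname{mult}_{\tilde S_a}q^*\Delta=\operatorname{mult}_{G_a}\Delta$.*

**Proof.** (1) Compare $K_{\tilde A}\sim2E'+2E''$ with the ramification formula $K_{\tilde A}\sim q^*K_Y+3E'+E''$.

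(2) The divisor $q^*\Theta_Y$ is the average of the four translates of $\Theta$. Nefness can be tested after a finite surjective pull-back.

(3) The group $\mu_4$ preserves $\tilde S_a$ and acts faithfully on it. Therefore $q^*G_a=\tilde S_a$ and $q_*\tilde S_a=4G_a$. ∎

**(1.3)** For a row vector $c\in\mathbf R^3$ put $z_c=\sum c_jz_j$, and let $\theta_c$ be the class of the semipositive form $\frac i2\,dz_c\wedge d\bar z_c$. If $c$ is integral and non-zero, $\theta_c$ is the class of a fibre of $z_c:A\to E$. Since $\theta_c$ is quadratic in $c$, it is a real divisor class for every $c$. It is nef and $\mu_4$-invariant. We write $\theta_1,\theta_2,\theta_3$ for the classes of the standard basis vectors.

By (1.2) there is a unique nef class $h_c$ on $Y$ with $q^*h_c=b^*\theta_c$. Fix an irrational real number $\tau$ and put
$$\theta=\theta_{(1,\tau,0)},\qquad \eta=h_{(1,\tau,0)},\qquad h=h_{(0,1,0)},\qquad F=h_{(0,0,1)} .$$
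The coordinate $z_3$ induces a morphism $\varphi:Y\to E/\mu_4\simeq\mathbf P^1$, and $\varphi^*\mathcal O(1)\equiv4F$.

The classes $\theta$ and $\theta_2$ are pulled back from $E^2$, where we keep the same names. On $E^2$ we have
$$\theta^2=\theta_2^2=0,\qquad\theta\cdot\theta_2=1.$$
For a primitive vector $(x,y)\in\mathbf Z^2$, the elliptic curve $T=\{(xz,yz)\mid z\in E\}$ satisfies
$$\theta\cdot T=(x+\tau y)^2 .$$

**1.4 Lemma.** *The class $K_Y+2F$ contains an effective divisor $N_0$ with $\operatorname{mult}_GN_0=1$.*

**Proof.** The divisor $S_0+S_p$ passes through all points of $\{0,p\}^3$. Hence $b^*(S_0+S_p)-E'+E''$ is effective. Apply (1.2) to it. ∎

## 2. Asymptotic orders on the threefold

We first bound multiplicities from below.

**2.1 Lemma.** *Let $H$ be ample on $Y$, and let $t\ge0$ and $\delta>0$. There is $\varepsilon_0>0$ with the following property. If $s\in\mathbf R$, $0<\varepsilon<\varepsilon_0$, and*
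$$\Delta\equiv K_Y+sF+t\eta+\varepsilon H$$
*is effective, then $\operatorname{mult}_{G_a}\Delta\ge1-\delta$ for $a=0$ and $a=p$.*

**Proof.** (1) Write $q^*H=b^*H_A-\sum e_xE_x$, where $E_x$ is the exceptional divisor over $x\in A[2]$. Put $\Delta_A=b_*q^*\Delta$. Then
$$\Delta_A\equiv s\theta_3+t\theta+\varepsilon H_A .$$
By (0.1) and (1.2) there is an equality of divisors
$$q^*\Delta=b^*\Delta_A-E'+E''-\varepsilon\sum e_xE_x .$$
The left side is effective, so
$$\operatorname{mult}_x\Delta_A\ge1-\varepsilon e_x\qquad\text{for }x\in\{0,p\}^3. \tag{$*$}$$

(2) Since $\tau$ is irrational, there are non-proportional primitive vectors $(x_j,y_j)$, $j=1,2$, with $t(x_j+\tau y_j)^2\le\delta/4$. Let $T_1,T_2\subset E^2$ be the corresponding elliptic curves. Every effective divisor $\Gamma$ on $E^2$ satisfies
$$\operatorname{mult}_0\Gamma\le\Gamma\cdot(T_1+T_2). \tag{$**$}$$
Indeed, we may assume that $\Gamma$ is prime. It then differs from one of the curves, say $T_j$, so $\operatorname{mult}_0\Gamma\le\Gamma\cdot T_j$. Its intersection number with the other curve is non-negative.

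(3) Fix $a\in\{0,p\}$ and put $x=(0,0,a)$. Write $\Delta_A=mS_a+\Delta'$, where $\Delta'\ge0$ does not contain $S_a$. By (1.2), $m=\operatorname{mult}_{G_a}\Delta$. Identify $S_a$ with $E^2$. The class $S_a\equiv\theta_3$ restricts trivially to $S_a$, so $(**)$ gives
$$\operatorname{mult}_x\Delta'\le\operatorname{mult}_x(\Delta'|_{S_a})\le(t\theta+\varepsilon H_A)\cdot(T_1+T_2)\le\frac\delta2+\varepsilon H_A\cdot(T_1+T_2).$$
Together with $(*)$ this yields
$$m\ge1-\frac\delta2-\varepsilon\big(e_x+H_A\cdot(T_1+T_2)\big).$$
The curves $T_j$ were chosen independently of $s$, $\varepsilon$ and $\Delta$. The lemma follows. ∎

From now on $L$ is a very ample divisor on $Y$ such that $L-h$ is ample.

**2.2 Proposition.** *Let $t>0$ and $D_Y=K_Y+2F+t\eta$. Then $D_Y$ is pseudo-effective, $\sigma_G(D_Y)=1$, and*
$$\sigma_G(D_Y+uL)\le1-\tfrac12\sqrt{tu}\qquad\text{for }0<u\le4/t .$$

**Proof.** (1) We have $D_Y\equiv N_0+t\eta$ with $\eta$ nef. So $D_Y$ is pseudo-effective and $\sigma_G(D_Y)\le1$ by (1.4). The opposite inequality is (2.1).

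(2) Put $m=\frac12\sqrt{tu}\le1$. Blow up the four points of $\{0,p\}^2$ in $E^2$, with exceptional curves $C_1,\dots,C_4$. The class
$$t\theta+u\theta_2-m(C_1+\dots+C_4)$$
has self-intersection $2tu-4m^2=tu>0$. It has positive degree on the pull-back of an ample class of $E^2$. Hence it is big, and so it contains an effective divisor. Pushing forward, we obtain an effective divisor $\Gamma\equiv t\theta+u\theta_2$ on $E^2$ with multiplicity at least $m$ at each point of $\{0,p\}^2$.

(3) Choose $a\in E\setminus\{0,p\}$ and put
$$\Delta_A=\Gamma\times E+(1-m)(S_0+S_p)+2mS_a .$$
This divisor is effective, of class $2\theta_3+t\theta+u\theta_2$. At each point of $\{0,p\}^3$ its multiplicity is at least $m+(1-m)=1$. Therefore $b^*\Delta_A-E'+E''$ is effective, and its coefficient along $\tilde S_0$ is $1-m$.

By (1.2) the class $D_Y+uh$ contains an effective divisor with multiplicity $1-m$ along $G$. Finally we add an effective divisor in the ample class $u(L-h)$ which does not contain $G$. ∎

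## 3. The projective bundle

**(3.1)** In (3.1)–(3.4), $V$ is any smooth projective variety, $D_V$ is a pseudo-effective divisor, $L$ is a very ample divisor and $G\subset V$ is a prime divisor. We put
$$\sigma(u)=\sigma_G(D_V+uL),\qquad u\ge0 .$$
By definition $\sigma(u)\to\sigma(0)$ as $u\downarrow0$.

Let $\pi:X=\mathbf P(\mathcal O\oplus\mathcal O(L))\to V$. There are disjoint sections $\Sigma$ and $\Sigma_\infty$ with
$$\Sigma_\infty\sim\Sigma+\pi^*L,\qquad K_X+\Sigma+\Sigma_\infty\sim\pi^*K_V .$$
The system $|\Sigma_\infty|$ is base point free, and $\Sigma_\infty^{\dim X}=L^{\dim V}>0$. Hence for real $\lambda>0$ the divisor
$$D=\pi^*D_V+\lambda\Sigma_\infty$$
is big.

Let $x_0$ and $x_\infty$ be the canonical sections of $\mathcal O(\Sigma)$ and $\mathcal O(\Sigma_\infty)$. Trivialise $L$ near the generic point of $G$. Then $x=x_0/x_\infty$ is a rational function and $\mathbf C(X)=\mathbf C(V)(x)$. For each integer $k\ge1$ we define a divisorial valuation $v_k$ by
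$$v_k\Big(\sum_jc_jx^j\Big)=\min_j\big(kj+\operatorname{ord}_Gc_j\big),\qquad c_j\in\mathbf C(V).$$
Its centre on $X$ is $\Sigma\cap\pi^{-1}(G)$. We have $v_k(\Sigma)=k$, $v_k(\Sigma_\infty)=0$, and $v_k(\pi^*\Delta)=\operatorname{mult}_G\Delta$ for divisors $\Delta$ on $V$.

**3.2 Lemma.** *Let $N$ be a divisor on a smooth birational model $X'$ of $X$. Then $v_k(N)$ is an affine function of $k$ for $k\gg0$.*

**Proof.** For a fixed non-zero rational function $g$, the defining formula shows that $v_k(g)$ is affine in $k$ for $k\gg0$.

Cover $X'$ by finitely many affine open sets $U_\alpha$ on which all components of $N$ are principal. Choose finitely many non-zero algebra generators $g_{\alpha j}$ of $\mathcal O(U_\alpha)$. The centre of $v_k$ meets $U_\alpha$ if and only if $v_k(g_{\alpha j})\ge0$ for all $j$. For large $k$ this condition does not depend on $k$. Since $X'$ is proper, it holds for some $\alpha$.

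On this $U_\alpha$ write $N=\sum a_l\operatorname{div}(g_l)$. Then $v_k(N)=\sum a_lv_k(g_l)$ for $k\gg0$. ∎

**3.3 Lemma.** *(1) For $0<u\le\lambda$ we have $\sigma_{v_k}(D)\le ku+\sigma(u)$.*

*(2) $\lim_{k\to\infty}\sigma_{v_k}(D)=\sigma(0)$.*

**Proof.** (1) This follows from
$$D\equiv\pi^*(D_V+uL)+u\Sigma+(\lambda-u)\Sigma_\infty .$$

(2) Letting $u\to0$ in (1) gives $\sigma_{v_k}(D)\le\sigma(0)$.

For the lower bound, fix $k$ and consider first a prime divisor $\Gamma\subset X$. Write $\Gamma\sim\pi^*C+d\Sigma_\infty$ with $d\ge0$. Since $\Sigma_\infty$ is disjoint from $\Sigma$, the class $C$ is the restriction of the class of $\Gamma$ to $\Sigma\simeq V$. The bundle is split, so an equation of $\Gamma$ has the form
$$\sum_{j=0}^d\pi^*c_j\cdot x_0^j\,x_\infty^{d-j},\qquad c_j\in H^0(V,C+jL).$$
Choose $j$ with $c_j\neq0$ and $v_k(\Gamma)=kj+\operatorname{ord}_Gc_j$. We attach to $\Gamma$ the number $j$ and the effective divisor $\operatorname{div}(c_j)\sim C+jL$.

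Now let $\Delta\equiv D$ be effective. Adding these data over the components of $\Delta$, with their coefficients, we obtain a real number $u\ge0$ and an effective divisor $\Delta_V$ such that
$$\Delta_V\equiv D_V+uL,\qquad v_k(\Delta)=ku+\operatorname{mult}_G\Delta_V .$$

Let $\delta>0$. If $u\ge\delta$, then $v_k(\Delta)\ge k\delta$. If $u<\delta$, add to $\Delta_V$ the multiple $(\delta-u)$ of a general member of $|L|$. This shows $\operatorname{mult}_G\Delta_V\ge\sigma(\delta)$. In both cases
$$v_k(\Delta)\ge\min\{k\delta,\sigma(\delta)\}.$$
Hence $\liminf_k\sigma_{v_k}(D)\ge\sigma(\delta)$. Now let $\delta\to0$. ∎

**3.4 Proposition.** *If $D$ has a Zariski decomposition on some birational model, then there is a constant $k$ such that*
$$\sigma(u)\ge\sigma(0)-ku\qquad\text{for }0<u\le\lambda .$$

**Proof.** By (0.4) and (3.2), $\sigma_{v_k}(D)$ is affine in $k$ for $k\gg0$. By (3.3)(2) it converges to $\sigma(0)$. Hence it equals $\sigma(0)$ for all large $k$. For such a $k$ the assertion is (3.3)(1). ∎

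**(3.5) Proof of the Main Theorem.** Put $r=n-4$ and $V=Y\times\mathbf P^r$. Let $\Lambda$ be the pull-back of the hyperplane class, with $\Lambda=0$ if $r=0$. We omit pull-backs from $Y$ to $V$ in the notation. The system of
$$\Phi=\varphi^*\mathcal O(1)+2(r+1)\Lambda$$
is base point free, and $K_V+\frac12\Phi\equiv K_Y+2F$.

Apply (3.1) to $V$, with the very ample divisor $L+\Lambda$ and the prime divisor $G\times\mathbf P^r$. Here $L$ and $G$ are those of section 2. The resulting variety $X$ is smooth and rational of dimension $n$.

The system $|4\Sigma_\infty+\pi^*\Phi|$ is base point free and big. By Bertini's theorem a general member $R$ is smooth, irreducible and transversal to $\Sigma$. Put
$$B=\Sigma+\tfrac12R,\qquad M=\pi^*\eta+\Sigma_\infty .$$
Then $M$ is nef and big. For $t\ge0$ we have
$$K_X+B+tM\equiv\pi^*D_Y+(1+t)\Sigma_\infty,\qquad D_Y=K_Y+2F+t\eta .$$
This class is big by (1.4) and (3.1). The case $t=0$ is assertion (1).

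Let $t>0$. For $u>0$ we have
$$\sigma(u)=\sigma_{G\times\mathbf P^r}\big(D_Y+u(L+\Lambda)\big)=\sigma_G(D_Y+uL).$$
One inequality follows by pulling back an effective divisor from $Y$ and adding $u$ times a hyperplane. The other follows by restricting an effective divisor on $V$ to a general slice $Y\times\{w\}$.

So (2.2) gives $\sigma(0)=1$ and $\sigma(u)\le1-\frac12\sqrt{tu}$ for small $u>0$. If $K_X+B+tM$ had a Zariski decomposition on some birational model, (3.4) would give a constant $k$ with
$$1-ku\le1-\tfrac12\sqrt{tu}$$
for all small $u>0$. This is impossible. ∎

## 4. The pseudo-effective threshold

We return to the threefold $Y$. For real $u$ and $s$ put
$$M(u,s)=h_{(1,\tau,u)}+(s-u^2)F .$$
The coefficient of $u^2$ in $h_{(1,\tau,u)}$ is $F$. Hence $M(u,s)$ is an affine function of $(u,s)$. It is nef for $s\ge u^2$.

**4.1 Theorem.** *(1) $K_Y+M(u,s)$ is pseudo-effective if and only if $s\ge u^2+2$.*

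*(2) For $s=u^2+2$ this class has positive degree on every rational curve through a very general point of $Y$. In particular it is not numerically trivial on the general fibre of any Mori fibration reached from $Y$ by a minimal model program for this class.*

**Proof.** (1) We have
$$K_Y+M(u,s)\equiv N_0+h_{(1,\tau,u)}+(s-u^2-2)F ,$$
so the condition is sufficient.

Conversely, suppose that the class is pseudo-effective. The group $GL_3(\mathbf Z)$ acts on $A$, commutes with $\mu_4$ and preserves $A[2]$. Hence it acts on $Y$, and $g^*h_c=h_{cg}$. Take
$$g=\begin{pmatrix}g_0&m\\0&1\end{pmatrix},\qquad g_0\in GL_2(\mathbf Z),\quad m\in\mathbf Z^2 .$$
Then $g^*F=F$ and
$$(1,\tau,u)g=\big((1,\tau)g_0,\ m_1+\tau m_2+u\big).$$
By the continued fraction expansion of $\tau$ we can make $(1,\tau)g_0$ arbitrarily small. Since $\mathbf Z+\tau\mathbf Z$ is dense in $\mathbf R$, we can make the last entry arbitrarily small too. The pseudo-effective cone is closed, so $K_Y+s'F$ is pseudo-effective for $s'=s-u^2$.

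Let $\delta>0$, let $\varepsilon>0$ be small, and take an effective $\Delta\equiv K_Y+s'F+\varepsilon H$. By (2.1) with $t=0$, the divisor $\Delta_A\equiv s'\theta_3+\varepsilon H_A$ satisfies $\Delta_A\ge(1-\delta)(S_0+S_p)$. Intersecting with a general curve $T=\{z_1=\text{const},\,z_2=\text{const}\}$ gives
$$s'+\varepsilon H_A\cdot T\ge2(1-\delta).$$
Letting $\varepsilon\to0$ and then $\delta\to0$, we obtain $s'\ge2$.

(2) Put $c=(1,\tau,u)$, so that the class is $N_0+h_c$. Let $C$ be a curve through a very general point of $Y$ with $(N_0+h_c)\cdot C=0$. Then $C\not\subset\operatorname{Supp}N_0$, so $h_c\cdot C=0$.

Let $C'\subset A$ be the image of a component of $q^{-1}(C)$. Then $\theta_c\cdot C'=0$. So $dz_c$ vanishes on $C'$, and hence on the abelian subvariety generated by $C'-C'$. The tangent space of this subvariety is defined over $\mathbf Q(i)$, while the plane $\ker z_c$ is not. Therefore $C'$ is a translate of an elliptic subgroup.

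Only countably many such translates meet $A[2]$, so $C'$ misses $A[2]$. By (1.2) we get $K_Y\cdot C=0$. A rational curve through a very general point is free and has negative canonical degree. So $C$ is not rational.

For the last assertion, suppose that such a Mori fibration exists, and take a common resolution. There the pull-back of $N_0+h_c$ is the sum of a class which is trivial on the general fibre and an effective divisor which is exceptional over the Mori fibre space. Hence $h_c$ has degree zero on general complete intersection curves in a general fibre. By the above these curves $C$ satisfy $K_Y\cdot C=0$. But they avoid the locus of codimension at least two where the inverse of the birational contraction is not an open immersion, so $K_Y\cdot C<0$. This is a contradiction. ∎

**4.2 Problem.** Let $(X,B)$ be klt, $M$ nef, and $K_X+B+M$ pseudo-effective, with neither $M$ nor $K_X+B+M$ big. Does $K_X+B+M$ have a Zariski decomposition on some birational model? Our construction does not decide this. Lowering the coefficient of $\Sigma$ by $\varepsilon$ replaces $D_V$ by $D_V+\varepsilon L$ in (3.1), and this removes the singular point $u=0$.
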